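\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\prt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proof}{\noindent\textit{Proof.} }
\newcommand{\Step}[2]{\medskip\noindent\textit{Step #1. #2.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}
\title{\bf Uniqueness without conditions at infinity for parabolic equations with non-monotone absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$ and $\alpha,\beta,\gamma\in\R$. We consider the complex Ginzburg--Landau equation
$\prt_tu-(1+i\alpha)\Delta u+(1+i\beta)|u|^{p-1}u=\gamma u$ in $\R^N$, with no growth condition on the data or on the solutions. We prove that the Cauchy problem has a unique solution for all coefficients if $p\le 1+4/N$, and in the classical ranges of coefficients for larger $p$. For general reaction-diffusion systems we give a sharp integral condition on the loss of monotonicity which is compatible with such uniqueness. We also show that uniqueness for $\prt_tu-\Delta u+|u|^{p-1}u=0$ can be destroyed by adding a bounded smooth function of $u$.
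\end{abstract}

\section{Introduction}

Let $p>1$ and $N\ge1$. For the heat equation in $\R^N$, both existence and uniqueness require a restriction on the growth at infinity. Brezis \cite{Br} discovered that absorption removes this restriction: the equation
\begin{equation}\label{br}
\prt_tu-\Delta u+|u|^{p-1}u=0
\end{equation}
has exactly one solution for every $u_0\in L^1_{loc}(\R^N)$. See \cite{Be} for higher order operators and \cite{Pi} for other scalar equations. Two properties of the nonlinearity are involved. Its superlinear growth gives local bounds, hence existence. Its monotonicity gives uniqueness.

The standard model which has the first property and lacks the second is the complex Ginzburg--Landau equation
\begin{equation}\label{cgl}
\prt_tu-(1+i\alpha)\Delta u+(1+i\beta)|u|^{p-1}u=\gamma u,\qquad \alpha,\beta,\gamma\in\R .
\end{equation}
Extending local estimates of Collet \cite{Co}, Ginibre and Velo \cite{GV1} constructed global weak solutions of \eqref{cgl} for arbitrary $u_0\in L^2_{loc}(\R^N)$. The monotonicity argument for uniqueness is available only if $(p-1)|\beta|\le2\sqrt p$. For other values of $\beta$, uniqueness was obtained for solutions which are uniformly bounded in local norms \cite{GV2,Mi}. To our knowledge, it has remained undecided whether this bound at infinity is needed, even for the cubic equation on the line. The difficulty is that, for unbounded data, the best available estimate is $|u|^{p-1}\le C/t$. The difference of two solutions then solves an equation whose potential is not integrable at $t=0$, and no uniform norm of this difference is known to be small initially.

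By a \emph{solution} of \eqref{cgl} in $\Omega\times(0,T)$ we mean a distributional solution of the Cauchy problem (see \eqref{weak}) such that
\begin{equation}\label{class}
u\in L^q_{loc}(\Omega\times[0,T))\quad\text{for some } q>p,\quad q\ge (N+2)(p-1)/2 .
\end{equation}
This condition is purely local. It holds for classical solutions. If $p\le1+4/N$ one can take $q=p+1$, so that the weak solutions of \cite{GV1} are included. We use one of the assumptions
\begin{gather}
\big(N(p-1)-4\big)\sqrt{1+\alpha^2}<N(p-1),\label{H1}\\
(N-2)p\le N+2\quad\text{and}\quad -(p-1)(1+\alpha\beta)<2\sqrt p\,|\alpha-\beta| .\label{H2}
\end{gather}
They describe the ranges in which $L^r$ and $H^1$ estimates, respectively, are used to obtain global smooth solutions from bounded data \cite{DGL,GV2}, with the critical exponents included. Condition \eqref{H1} holds for all coefficients if $p\le1+4/N$, in particular for the cubic equation in dimensions one and two. Our main result is the following.

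\begin{theorem}\label{T1}
Assume \eqref{H1} or \eqref{H2}. Let $1<r<\infty$, $r\ge N(p-1)/2$ and $0<T\le\infty$. For every $u_0\in L^r_{loc}(\R^N)$, equation \eqref{cgl} has exactly one solution in $\R^N\times(0,T)$ with initial value $u_0$.
\end{theorem}

It follows from an estimate of the domain of dependence whose constants do not depend on the data.

\begin{theorem}\label{T2}
Assume \eqref{H1} or \eqref{H2}. There is $C=C(N,p,\alpha,\beta,\gamma)$ such that any two solutions $u,v$ in $B_R(x)\times(0,T)$ with the same initial value satisfy
\begin{equation}\label{loc}
|u(x,t)-v(x,t)|\le C\,t^{-1/(p-1)}\exp\Big(Ct-\frac{R^2}{Ct}\Big),\qquad 0<t<\min\{T,R^2\}.
\end{equation}
\end{theorem}

Thus solutions in expanding domains converge to the same limit, at a Gaussian rate, whatever boundary conditions are imposed. Outside \eqref{H1} and \eqref{H2}, where singularities are expected for some coefficients \cite{PS}, we obtain only a conditional statement. It covers every bounded solution.

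\begin{theorem}\label{T3}
Let $N,p,\alpha,\beta,\gamma$ be arbitrary. Let $u$ be a solution in $\R^N\times(0,T)$ with $|u|^{p-1}\le L(t)$, where $L$ is nonincreasing and $\sqrt L$ is integrable near $0$. Then no other solution has the same initial value.
\end{theorem}

The proofs rest on a chain of local energy estimates on dyadic time intervals. At each step the ball is enlarged just enough to compensate for all later amplification, and the sum of the enlargements is controlled by $\int_0\sqrt{L}\,dt$. Weighted estimates of this type are classical in linear uniqueness theory \cite{Ar,OR,Gr}. The summation of shifts under such a Dini condition is a technique of Shishkov and V\'eron \cite{SV}, who applied it to the localization of initial singularities. The chain stays in a compact set, where the difference of the solutions vanishes to infinite order at $t=0$. Vanishing to infinite order has been used to overcome singular coefficients in uniqueness proofs for the Ricci flow \cite{Ko,Le}. The bound $|u|^{p-1}\le C/t$ is derived from a Liouville theorem, by the method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

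\medskip
We next determine how much monotonicity can be lost. Consider the system
\begin{equation}\label{rd}
\prt_tu-\Delta u+f(u)=0,
\end{equation}
where $f:\R^d\to\R^d$ is locally Lipschitz and, for some $s_0>0$,
\begin{equation}\label{gL}
\begin{aligned}
f(u)\cdot u&\ge|u|\,g(|u|)&&\text{if } |u|\ge s_0,\\
(f(u)-f(v))\cdot(u-v)&\ge-\Lambda(s)|u-v|^2&&\text{if } |u|,|v|\le s .
\end{aligned}
\end{equation}
Here $g(s)/s$ is continuous, positive and nondecreasing on $(0,\infty)$, and $\Lambda\ge0$ is nondecreasing.

\begin{theorem}\label{T4}
Assume \eqref{gL} and
\begin{equation}\label{dini}
\int_1^\infty\Big(\Lambda(s)+\frac{g(s)}s\Big)^{1/2}\frac{ds}{g(s)}<\infty .
\end{equation}
For every $u_0\in L^\infty_{loc}(\R^N)$, system \eqref{rd} has exactly one solution with initial value $u_0$ which is locally bounded in $\R^N\times[0,\infty)$.
\end{theorem}

If $\Lambda=0$, then \eqref{dini} is the Keller--Osserman condition \cite{Ke,Os}. If $g(s)=cs^p$, it allows $\Lambda(s)=s^\theta$ exactly when $\theta<2(p-1)$. The restriction on $\Lambda$ is sharp.

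\begin{theorem}\label{T5}
Let $p>1$ and let $\Lambda\ge2$ be continuous and nondecreasing, with
\begin{equation}\label{div}
\lim_{s\to\infty}\frac{\Lambda(s)}{s^{p-1}}=\infty,\qquad\int_1^\infty\frac{\sqrt{\Lambda(s)}}{s^p}\,ds=\infty .
\end{equation}
There exist $T>0$, a locally Lipschitz $f:\R^2\to\R^2$ satisfying \eqref{gL} with $g(s)=cs^p$, and a smooth initial value for which \eqref{rd} has two classical solutions in $\R^N\times[0,T]$.
\end{theorem}

Some restriction is needed even for scalar equations, although they obey the comparison principle in bounded domains.

\begin{theorem}\label{T6}
Let $p>1$. There exist $h\in C^\infty(\R)$ with $0\le h\le1$ and $u_0\in C^\infty(\R^N)$ such that
\begin{equation}\label{sc}
\prt_tu-\Delta u+|u|^{p-1}u+h(u)=0
\end{equation}
has two classical solutions in $\R^N\times[0,\infty)$ with initial value $u_0$.
\end{theorem}

The energy estimate is established in \S2. In \S3 it is applied to systems with power nonlinearity which have a Liouville property. In \S4 we verify this property for \eqref{cgl} and complete the proofs of Theorems \ref{T1}--\ref{T3}. Theorems \ref{T4}, \ref{T5} and \ref{T6} are proved in \S5, \S6 and \S7.

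\section{Local energy estimates for the difference of two solutions}

Let $A$ be a constant real $d\times d$ matrix with $A\xi\cdot\xi\ge\nu|\xi|^2$, $\nu>0$. We consider the problem
\begin{equation}\label{sys}
\prt_tu-A\Delta u+f(u)=0\quad\text{in }\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
in the sense that
\begin{equation}\label{weak}
\iint\big(-u\,\prt_t\varphi-Au\,\Delta\varphi+f(u)\varphi\big)\,dxdt=\int u_0\,\varphi(\cdot,0)\,dx
\end{equation}
for all scalar $\varphi\in C_c^\infty(\Omega\times[0,T))$. We put $m=(N+2)/2$ and $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t]$. The centre is omitted when it is the origin.

The following linear facts are standard (see \cite{LSU}). The operator $\prt_t-A\Delta$ satisfies the interior Schauder estimates and the interior $W^{2,1}_s$ estimates, $1<s<\infty$. Its fundamental matrix obeys
$$|K_t(x)|+\sqrt t\,|\nabla K_t(x)|\le Ct^{-N/2}e^{-c|x|^2/t}.$$
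By the Hardy--Littlewood--Sobolev inequality in $t$, the space-time convolution $\mathcal K$ with $K$, or with $|K|$, satisfies
\begin{equation}\label{hls}
\|\mathcal KG\|_{L^\sigma(\R^{N+1})}\le C\|G\|_{L^s(\R^{N+1})},\qquad\frac1\sigma=\frac1s-\frac1m,\quad1<s<m .
\end{equation}
We first recall a parabolic form of the Brezis--Kato argument \cite{BK}.

\begin{lemma}\label{L1}
Let $D\subset\R^{N+1}$ be open, $z\in L^1_{loc}(D)$, and $G:=\prt_tz-A\Delta z\in L^s_{loc}(D)$ for some $s>1$. If $|G|\le V(1+|z|)$ with $V\in L^m_{loc}(D)$, then $z\in L^\sigma_{loc}(D)$ for all $\sigma<\infty$.
\end{lemma}

\Proof Since $z\in W^{2,1}_{s,loc}$, we have $z\in L^\sigma_{loc}$ for some $\sigma>m/(m-1)$. It suffices to show that this implies $z\in L^{\sigma_1}_{loc}$ for every finite $\sigma_1>\sigma$ with $1/\sigma-1/\sigma_1<1/(N+2)$.

Write $G=Wz+W_0$, with a matrix $W$ and a vector $W_0$ bounded by $V$. Let $\eta$ be a smooth cut-off supported in a small ball $D'\Subset D$, and let $S\supset D'$ be a strip of finite duration. Then $\eta z=\mathcal K(1_{D'}W\eta z)+F$, where
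$$F=\mathcal K\big(\eta W_0+z\,\prt_t\eta+Az\,\Delta\eta\big)-2\sum_j\prt_j\mathcal K(Az\,\prt_j\eta).$$
The kernels $K$ and $\nabla K$ belong to $L^\theta(\R^N\times(0,1))$ for $1\le\theta<(N+2)/(N+1)$. Hence $F\in L^\sigma(S)\cap L^{\sigma_1}(S)$, by Young's inequality and, for the term $\eta W_0$, by \eqref{hls}. Again by \eqref{hls}, the map $y\mapsto\mathcal K(1_{D'}Wy)$ has norm at most $C\|V\|_{L^m(D')}$ on both spaces. If $D'$ is small, the Neumann series gives $\eta z\in L^{\sigma_1}(S)$. \qed

We call $w$ \emph{admissible} in $\Omega\times(0,T)$ if, after extension by zero for $t<0$, it is locally integrable in $D=\Omega\times(-\infty,T)$ and
\begin{equation}\label{adm}
G:=\prt_tw-A\Delta w\in L^s_{loc}(D)\ \text{ for some }s>1,\qquad|G|\le V|w|,\quad V\in L^m_{loc}(D).
\end{equation}
By Lemma \ref{L1}, such a function belongs to $L^\sigma_{loc}(D)$ for all finite $\sigma$, and therefore to $W^{2,1}_{s,loc}(D)$ for all $s<m$. As $2(N+2)/(N+4)<m$, it is continuous in time with values in $L^2_{loc}(\Omega)$, its gradient is in $L^2_{loc}(D)$, and the local energy identity holds. In particular $w(\cdot,0)=0$.

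\begin{lemma}\label{L2}
There are constants $\kappa,C$, depending only on $N$ and $A$, with the following property. Let $w$ be admissible, $B=B_{\rho+\delta}\Subset\Omega$, $0\le s<t<T$ and $\delta^2\ge\kappa(t-s)$. Assume $G\cdot w\le(L(\tau)+V_1(x,\tau))|w|^2$ in $B\times(s,t)$, with $L,V_1\ge0$. Then
\begin{equation}\label{step}
\int_{B_\rho}|w(t)|^2\le e^{\ell}\Big(\int_B|w(s)|^2+\exp\Big(-\frac{\delta^2}{\kappa(t-s)}\Big)\sup_{s\le\tau\le t}\int_B|w(\tau)|^2\Big),
\end{equation}
where $\ell=2\int_s^tL+C\int_s^t\int_BV_1^m$.
\end{lemma}

\Proof Let $\phi$ be a Lipschitz function vanishing for $x\notin B$, and put $z=\phi w$. With $\kappa_0=|A|+2|A|^2/\nu$,
$$A\prt_jw\cdot\prt_j(\phi^2w)=A(\prt_jz-w\prt_j\phi)\cdot(\prt_jz+w\prt_j\phi)\ge\frac\nu2|\prt_jz|^2-\kappa_0|w|^2|\prt_j\phi|^2 .$$
The H\"older, Gagliardo--Nirenberg and Young inequalities give
$$\int V_1|z|^2\le\|V_1\|_{L^m(B)}\|z\|^2_{L^{2+4/N}}\le\frac\nu2\int|\nabla z|^2+C\int_BV_1^m\int|z|^2 .$$
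Testing the equation with $\phi^2w$, we obtain
\begin{equation}\label{en}
\frac d{d\tau}\int|z|^2\le\Big(2L+C\int_BV_1^m\Big)\int|z|^2+2\int|w|^2\big(\phi\,\prt_\tau\phi+\kappa_0|\nabla\phi|^2\big).
\end{equation}
Take $\phi=\eta(x)e^{-\xi}$, where $0\le\eta\le1$, $\eta=1$ in $B_{\rho+\delta/2}$, $\eta=0$ outside $B$, $|\nabla\eta|\le2/\delta$, and
$$\xi(x,\tau)=\frac{(|x|-\rho)_+^2}{8\kappa_0(2t-s-\tau)} .$$
Then $\prt_\tau\xi=2\kappa_0|\nabla\xi|^2$. With $\kappa=32\kappa_0$ it follows that
$$2\big(\phi\,\prt_\tau\phi+\kappa_0|\nabla\phi|^2\big)\le4\kappa_0|\nabla\eta|^2e^{-2\xi}\le\frac{\kappa}{2\delta^2}\exp\Big(-\frac{\delta^2}{\kappa(t-s)}\Big).$$
Integration of \eqref{en} gives \eqref{step}. \qed

In the next statement, the function $V$ of \eqref{adm} has no influence on the constants.

\begin{proposition}\label{P}
There is $C_0=C_0(N,A)$ with the following property. Let $w$ be admissible in $B_R\times(0,T)$, let $0<t<T$, and let $L\ge0$ be nonincreasing on $(0,t]$. Assume that, for $0<s\le t$,
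\begin{equation}\label{hyp}
G\cdot w\le L(s)|w|^2\ \text{ in }B_R\times\{s\},\qquad\int_{B_R}|w(s)|^2\le E\exp\Big(2\int_s^tL\Big).
\end{equation}
If $R\ge C_0\big(\sqrt t+\int_0^t\sqrt L\big)$, then
\begin{equation}\label{concl}
\int_{B_{R/2}}|w(t)|^2\le E\exp\Big(-\frac{R^2}{C_0^2\,t}\Big).
\end{equation}
\end{proposition}

\Proof \textit{Step 1. The shifts.} Put $t_k=2^{-k}t$, $\ell_k=2\int_{t_k}^tL$, $\mu=R^2/(C_0^2t)$, and
$$\delta_k=\big(\kappa t_k(2\ell_k+k+\mu)\big)^{1/2},\qquad k\ge1 .$$
Since $\ell_k\le2\sum_{j=1}^kt_jL(t_j)$,
\begin{equation}\label{sum}
\sum_{k\ge1}\sqrt{t_k\ell_k}\le\sum_{j\ge1}\sqrt{2t_jL(t_j)}\sum_{k\ge j}\sqrt{t_k}\le C\sum_{j\ge1}t_j\sqrt{L(t_j)}\le C\int_0^t\sqrt L .
\end{equation}
Therefore $\sum\delta_k\le C_1\big(\int_0^t\sqrt L+\sqrt t+\sqrt{\mu t}\big)$ with $C_1=C_1(\kappa)$. We choose $C_0=8C_1$. Then the radii $r_0=R/2$, $r_k=r_{k-1}+\delta_k$ remain below $3R/4$.

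\Step2{The iteration} Let $y_k=\int_{B_{r_k}}|w(t_k)|^2$. We apply Lemma \ref{L2} with $V_1=0$ on $[t_k,t_{k-1}]$, an interval of length $t_k$. By \eqref{hyp},
$$y_{k-1}\le e^{\ell_k-\ell_{k-1}}\big(y_k+e^{-2\ell_k-k-\mu}Ee^{\ell_k}\big),$$
that is, $e^{\ell_{k-1}}y_{k-1}\le e^{\ell_k}y_k+Ee^{-k-\mu}$. Summing over $k$, we get
\begin{equation}\label{it}
y_0\le e^{\ell_n}y_n+Ee^{-\mu}\qquad\text{for all }n .
\end{equation}

\Step3{The initial layer} For large $n$ we apply Lemma \ref{L2} on $[0,t_n]$, now with $L=0$, $V_1=V$, $\rho=3R/4$ and $\delta=R/8$. Since $w(\cdot,0)=0$,
$$y_n\le C_w\exp\big(-R^2/(64\kappa t_n)\big),$$
where $C_w$ depends on $w$ and $V$ but not on $n$. The series \eqref{sum} converges, so $t_n\ell_n\to0$. Hence $e^{\ell_n}y_n\to0$, and \eqref{it} yields \eqref{concl}. \qed

\section{Systems with power absorption}

In this section we assume that $f(0)=0$, that
\begin{equation}\label{F}
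|f(u)-f(v)|\le C(1+|u|+|v|)^{p-1}|u-v|,
\end{equation}
and that $\theta^{-p}f(\theta u)\to f_\infty(u)$ locally uniformly as $\theta\to\infty$. Solutions of \eqref{sys} are taken in the class \eqref{class}. Then $f(u)\in L^{q/p}_{loc}$ and $|u|^{p-1}\in L^m_{loc}$ up to $t=0$. Hence the difference of two solutions with the same initial value is admissible. Moreover, by Lemma \ref{L1} and the interior estimates, every solution is classical for $t>0$.

We say that \eqref{sys} has the \emph{Liouville property} if zero is the only bounded solution of
\begin{equation}\label{anc}
\prt_tu-A\Delta u+f_\infty(u)=0\quad\text{in }\R^N\times(-\infty,0].
\end{equation}

\begin{theorem}\label{G}
If \eqref{sys} has the Liouville property, then the conclusions of Theorems \ref{T1} and \ref{T2} hold for \eqref{sys}, with $C=C(N,A,f)$.
\end{theorem}

\Proof \textit{Step 1. The universal bound.} We claim that every classical solution in $\overline{Q_\rho(x,t)}$, $\rho\le1$, satisfies
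\begin{equation}\label{ub}
|u(x,t)|^{p-1}\le C\rho^{-2}.
\end{equation}
Take $(x,t)=(0,0)$ and set
$$2H=\max_{0\le\sigma\le\rho}\,(\rho-\sigma)\max_{\overline{Q_\sigma}}|u|^{(p-1)/2},$$
where $\overline{Q_0}$ is the origin. It suffices to bound $H$. Let the maxima be attained at $\sigma$ and at $(x',t')\in\overline{Q_\sigma}$, and put $\lambda=|u(x',t')|^{(p-1)/2}\ge2H$. Then $|u|^{(p-1)/2}\le2\lambda$ in $\overline{Q_{(\rho+\sigma)/2}}$, and this set contains $Q_{H/\lambda}(x',t')$. With $\theta=\lambda^{2/(p-1)}$, the function
$$\tilde u(x,t)=\theta^{-1}u(x'+x/\lambda,\,t'+t/\lambda^2)$$
solves $\prt_t\tilde u-A\Delta\tilde u+\theta^{-p}f(\theta\tilde u)=0$ in $Q_H$. It satisfies $|\tilde u|\le2^{2/(p-1)}$ and $|\tilde u(0,0)|=1$. If $H\to\infty$ along a sequence of solutions, the interior estimates give a subsequence of the $\tilde u$ which converges locally uniformly to a nonzero bounded solution of \eqref{anc}. This contradiction proves \eqref{ub}.

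\Step2{The estimate in the mean} Let $u,v$ be as in Theorem \ref{T2}, with $x=0$, and let $w=u-v$. For $0<s\le t<\min\{T,R^2\}$ we use \eqref{ub} with $\rho=\frac14\min\{1,\sqrt s\}$. In $B_{R/2}\times\{s\}$ we get
\begin{equation}\label{ML}
|w|\le M(s):=C(1+1/s)^{1/(p-1)},\qquad|G|\le L(s)|w|,\quad L(s):=C(1+1/s).
\end{equation}
We may assume $C\ge1/(p-1)$, so that $M(s)\le M(t)\exp\int_s^tL$. Also $\int_0^t\sqrt L\le C(t+\sqrt t)$. By Proposition \ref{P}, there is $C_2$ such that
\begin{equation}\label{mean}
\int_{B_{R/4}}|w(t)|^2\le CR^NM(t)^2e^{-cR^2/t}\qquad\text{if }R\ge C_2(t+\sqrt t).
\end{equation}

\Step3{The pointwise estimate} If $R<C_2(t+\sqrt t)$, then $R^2/t\le2C_2^2(1+t)$ and \eqref{loc} follows from \eqref{ML}. Otherwise let $\rho=\frac14\min\{1,\sqrt t\}$. By \eqref{ML} and the interior estimates in $Q_\rho(0,t)$, we have $|\nabla w(\cdot,t)|\le CM(t)/\rho$ in $B_{\rho/2}$. Write $|w(0,t)|=\vartheta M(t)$ with $\vartheta\le1$. Then $|w(\cdot,t)|\ge\vartheta M(t)/2$ in $B_{c\vartheta\rho}$, and \eqref{mean} gives
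$$\vartheta^{N+2}\le C(R/\rho)^Ne^{-cR^2/t}\le C(1+t)^{N/2}e^{-cR^2/(2t)} .$$
This proves \eqref{loc}. Uniqueness in $\R^N$ follows by letting $R\to\infty$.

\Step4{Existence} Let $q=r(N+2)/N$. Then $q\ge m(p-1)$ and $q\ge r+p-1>p$. For $\varphi\in L^r(\R^N)$,
$$|K_t*\varphi(x)|\le C\min\{\mathcal M\varphi(x),\,t^{-N/(2r)}\|\varphi\|_{L^r}\},$$
where $\mathcal M$ is the maximal operator. The integral in $t$ of the $q$-th power of this bound is $C\|\varphi\|_{L^r}^{2r/N}(\mathcal M\varphi)^r$. Hence $K_t*\varphi\in L^q(\R^N\times(0,\infty))$.

On the strip $\R^N\times(0,\tau)$, $\tau\le1$, the operator $\mathcal K$ has norm $O(\tau)$ on $L^q$. It is also bounded from $L^{q/p}$ to $L^q$, by \eqref{hls} or Young's inequality. In view of \eqref{F}, the map $u\mapsto K_t*\varphi-\mathcal Kf(u)$ is a contraction of a small ball of $L^q$ if $\tau$ is small. Its fixed point is a solution, and it is bounded for positive times by \eqref{ub}. Since the existence time for bounded data depends only on their supremum, \eqref{ub} allows us to continue it for all $t>0$.

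Let $u_k$ be the solution obtained for $\varphi=1_{B_k}u_0$. By \eqref{loc}, $u_j-u_k\to0$ uniformly on bounded subsets of $\R^N\times(0,\infty)$ as $j,k\to\infty$. The limit of $u_k$ satisfies \eqref{class} and \eqref{weak}. \qed

\section{The complex Ginzburg--Landau equation}

We identify $\mathbb C$ with $\R^2$ and put $a=1+i\alpha$, $b=1+i\beta$. Then \eqref{cgl} has the form studied in \S3, with $Au=au$ and $f_\infty(u)=b|u|^{p-1}u$. Theorems \ref{T1} and \ref{T2} follow from Theorem \ref{G} and the next proposition. Its proof localizes the $L^r$ and $H^1$ identities of \cite{DGL,GV1}.

\begin{proposition}\label{Li}
Equation \eqref{cgl} has the Liouville property under \eqref{H1} or \eqref{H2}. So does every system of \S3 with $p\le1+4/N$ and $f_\infty(u)\cdot u\ge c|u|^{p+1}$, $c>0$.
\end{proposition}

\Proof Let $u$ be a bounded solution of \eqref{anc}. For $R\ge1$ let $\zeta=\zeta_1(x/R,t/R^2)$ be a smooth cut-off, equal to $1$ in $Q_R$ and to $0$ outside $Q_{2R}$. In the complex case we use the inequality
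\begin{equation}\label{sec}
\re\Big(\omega\,\nabla u\cdot\nabla\big(|u|^{r-2}\bar u\big)\Big)\ge\Big(\frac r2\re\omega-\frac{r-2}2|\omega|\Big)|u|^{r-2}|\nabla u|^2,
\end{equation}
valid for $r\ge2$ and $\omega\in\mathbb C$. It follows from
$\nabla(|u|^{r-2}\bar u)=\frac r2|u|^{r-2}\nabla\bar u+\frac{r-2}2|u|^{r-4}\bar u^2\nabla u$.

\Step1{Condition \eqref{H1} and general systems} Let $r=\max\{2,N(p-1)/2\}$. Under \eqref{H1}, the constant in \eqref{sec} is positive for $\omega=a$. For a general system with $p\le1+4/N$ we have $r=2$, and the positivity of $A$ replaces \eqref{sec}. Put $k=2(r+p-1)/(p-1)$. Testing \eqref{anc} with $\zeta^k|u|^{r-2}u$ and absorbing the gradient term, we get
$$I_R:=\iint\zeta^k|u|^{r+p-1}\le\frac C{R^2}\iint_{Q_{2R}\setminus Q_R}\zeta^{k-2}|u|^r\le C\big(R^{N(p-1)-2r}J_R^{\,r}\big)^{1/(r+p-1)},$$
where $J_R$ is the part of $I_R$ coming from the complement of $Q_R$. The exponent of $R$ is nonpositive and $J_R\le I_R$, so $I_R$ is bounded. Thus $|u|^{r+p-1}$ is integrable and $J_R\to0$. Hence $I_R\to0$ and $u=0$.

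\Step2{Condition \eqref{H2}: the energy} Let $\Sigma=\{\omega:(p+1)\re\omega\ge(p-1)|\omega|\}$. We claim that there are $\lambda>0$ and $\omega\in\Sigma$ with
\begin{equation}\label{lam}
|\lambda a+\bar b-\omega|<2\sqrt\lambda .
\end{equation}
The half-angle of the sector $\Sigma$ has cosine $(p-1)/(p+1)$ and sine $2\sqrt p/(p+1)$. So it suffices to have
$$(p-1)|\lambda\alpha-\beta|-2\sqrt p\,(1+\lambda)<2(p+1)\sqrt\lambda .$$
If $\alpha\beta>0$, take $\lambda=\beta/\alpha$. If $\alpha\beta\le0$, the left-hand side is at most $\lambda P_\alpha+P_\beta$, where $P_s=((p-1)|s|-2\sqrt p)_+$. By \eqref{H2}, $P_\alpha P_\beta<(p-1)^2+4p=(p+1)^2$. Since $\inf_\lambda(\lambda P_\alpha+P_\beta)/\sqrt\lambda=2\sqrt{P_\alpha P_\beta}$, the claim follows.

Put $F=|u|^{p-1}u$, $e=\frac12|\nabla u|^2+\frac\lambda{p+1}|u|^{p+1}$ and $\mathcal D=|\Delta u|^2+|u|^{2p}$. From $\prt_tu=a\Delta u-bF$ we obtain
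$$\prt_te-\dv\re(\prt_t\bar u\,\nabla u)=-|\Delta u|^2-\lambda|F|^2+\re\big((\lambda a+\bar b)\bar F\Delta u\big).$$
By \eqref{sec} with $r=p+1$, $\re(\omega\bar F\Delta u)\le\dv\re(\omega\bar F\nabla u)$. Together with \eqref{lam}, this gives
\begin{equation}\label{flux}
\prt_te+c\mathcal D\le\dv j,\qquad|j|\le C\sqrt{\mathcal D}\,|\nabla u| .
\end{equation}

\Step3{Condition \eqref{H2}: localization} Let $k=4p/(p-1)$ and $\psi=\chi\zeta$, where $\chi$ is a cut-off with the same scaling as $\zeta$, equal to $0$ in $Q_{R/2}$ and to $1$ outside $Q_R$. Multiplying \eqref{flux} by $\zeta^k$, we get
$$I_R:=\iint\zeta^k\mathcal D\le CR^{-2}\iint\psi^{k-2}e .$$
An integration by parts shows that
$$\int\psi^{k-2}|\nabla u|^2\le\int\psi^{k-2}|u||\Delta u|+CR^{-2}\int\psi^{k-4}|u|^2 .$$
Now $|u||\Delta u|+|u|^{p+1}\le2\mathcal D^{(p+1)/(2p)}$ and $|u|^2\le\mathcal D^{1/p}$, while $k-2=k(p+1)/(2p)$ and $k-4=k/p$. With $J_R=\iint\psi^k\mathcal D\le I_R$, H\"older's inequality yields
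$$I_R\le C\big(R^\sigma J_R^{(p+1)/(2p)}+R^{2\sigma}J_R^{1/p}\big),\qquad\sigma=\frac{(N-2)p-(N+2)}{2p}\le0 .$$
As in Step 1, $\mathcal D$ is integrable, $J_R\to0$, and $u=0$. \qed

\noindent\textit{Proof of Theorem \ref{T3}.} Let $v$ be any solution in $\R^N\times(0,T)$. Let $R\ge1$, $k=2(p+1)/(p-1)$, and let $\zeta=\zeta_1(x/R)$ equal $1$ in $B_R$ and $0$ outside $B_{2R}$. For $t>0$,
$$\frac d{dt}\int\zeta^k|v|^2+2\int\zeta^k|v|^{p+1}\le C\int\zeta^{k-2}|v|^2\le\int\zeta^k|v|^{p+1}+CR^N .$$
Hence $Y=R^{-N}\int\zeta^k|v|^2$ satisfies $Y'+cY^{(p+1)/2}\le C$, and so $Y(t)\le C(1+1/t)^{2/(p-1)}$. The same bound holds for $u$.

Suppose now that $v$ has the same initial value as $u$, and put $w=u-v$. The quantity $\re\big(b(|u|^{p-1}u-|v|^{p-1}v)\bar w\big)$ is nonnegative if $|v|\ge C_3|u|$, for a large $C_3=C_3(p,\beta)$. Otherwise it is at least $-C|u|^{p-1}|w|^2$. Thus \eqref{hyp} holds with $C(1+1/s+L(s))$ in place of $L(s)$ and with $E=C(t)R^N$. Letting $R\to\infty$ in \eqref{concl}, we get $w(t)=0$. \qed

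\section{Systems with general absorption}

We now consider \eqref{rd} under \eqref{gL} and \eqref{dini}. Since $g(s)/s$ is nondecreasing, $g$ is increasing and superadditive. Both $1/g(s)$ and $(sg(s))^{-1/2}$ are integrable at infinity, while $1/g$ is not integrable at $0$. We define
$$\int_{U(t)}^\infty\frac{ds}{g(s)}=t,\qquad M(t)=\max\{U(t),s_0\}.$$
Then $M(0+)=\infty$ and $-g(M)\le M'\le0$.

\medskip
\noindent\textit{Proof of Theorem \ref{T4}. Step 1. Barriers.} Let $\omega''=g(\omega)$, $\omega(0)=\ve\in(0,1)$, $\omega'(0)=0$. Since $\omega'^2=2\int_\ve^\omega g\ge\omega\,g(\omega/2)$ for $\omega\ge2\ve$, this even function blows up at finite points $\pm R_\ve$. As long as $\omega\le1$ we have $\omega(y)\le\ve\cosh(\sqrt{g(1)}\,y)$. Hence $R_\ve\to\infty$ and $\omega\to0$ locally as $\ve\to0$. In the cube $(-R_\ve,R_\ve)^N$, the function $W(x)=\sum_j\omega(x_j)$ satisfies $\Delta W\le g(W)$.

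Let $u$ be a locally bounded solution. Where $|u|>M+W$,
$$(\prt_t-\Delta)|u|\le-g(|u|)\le-g(M)-g(W)\le(\prt_t-\Delta)(M+W).$$
So $(|u|-M-W)_+$ is subcaloric. It vanishes near the parabolic boundary, hence everywhere in the cube. Letting $\ve\to0$, we obtain
\begin{equation}\label{UM}
|u(x,t)|\le M(t).
\end{equation}
The same argument bounds $|u|$ by $W+\max\{s_0,\sup|u_0|\}$, where the supremum is taken over the cube.

\Step2{Existence} The solutions with initial values $1_{B_k}u_0$ are global by \eqref{UM}. By the last bound of Step 1, they are uniformly bounded on compact subsets of $\R^N\times[0,\infty)$. By the interior estimates, a subsequence converges to a solution with initial value $u_0$.

\Step3{Uniqueness} The difference $w$ of two such solutions is admissible, because $f$ is locally Lipschitz. The function $L=\Lambda(M)+g(M)/M$ is nonincreasing in time, and $M(s)\le M(t)\exp\int_s^tL$. By \eqref{gL} and \eqref{UM}, hypothesis \eqref{hyp} holds with $E=4M(t)^2|B_R|$. After the substitution $s=U(t)$, condition \eqref{dini} says that $\sqrt L$ is integrable near $0$. We let $R\to\infty$ in \eqref{concl} and get $w=0$. \qed

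\section{Non-uniqueness when the integral condition fails}

In this section and the next we take $N=1$. The general case follows by considering functions of $x_1$ alone.

\medskip
\noindent\textit{Proof of Theorem \ref{T5}. Step 1. The system.} Extend $\Lambda$ by $\Lambda(0)$ for $s<0$, and define $\lambda$ by $1/\lambda(s)=\int_{s-1}^s2/\Lambda$. Then $\lambda$ is nondecreasing, $\Lambda(s-1)\le2\lambda(s)\le\Lambda(s)$ and $\lambda'\le\lambda^2$. In particular $\lambda$ also satisfies \eqref{div}. Let $H(a,b)=\min\{\lambda(a)b_+,1\}$, and consider the system with real unknowns
\begin{equation}\label{ab}
\prt_ta-\prt_x^2a+|a|^{p-1}a=0,\qquad\prt_tb-\prt_x^2b+|b|^{p-1}b=H(a,b).
\end{equation}
Where $0<\lambda(a)b<1$ we have $|\prt_aH|\le\lambda'/\lambda\le\lambda$. Hence $|\nabla H|\le2\lambda(a)\le\Lambda(a)$ almost everywhere. Since $0\le H\le1$ and the power terms are monotone, \eqref{gL} holds with $g(s)=cs^p$.

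\Step2{The first component} Let $y(t)=(2(p-1)t)^{-1/(p-1)}$, so that $y'=-2y^p$, and put
$$\ve(t)=\frac1t\int_{2t}^{3t}\frac{ds}{\lambda(y(s))}.$$
Then
$$\frac1{\lambda(y(2t))}\le\ve(t)\le\frac1{\lambda(y(3t))},\qquad0\le\ve'(t)\le\frac3{t\,\lambda(y(3t))}.$$
By \eqref{div}, $\ve(t)=o(t)$ and $\ve'(t)\to0$ as $t\to0$, and $\ve^{-1/2}$ is not integrable at $0$. Fix $T\le1$ such that $y(2T)^{p-1}\ge\pi^2/4$, and such that $\ve\le t$ and $\ve'+\ve^p\le1/2$ on $(0,T]$. The function
$$X(t)=\int_t^T\ve(s)^{-1/2}ds$$
is a decreasing homeomorphism of $(0,T]$ onto $[0,\infty)$. We can therefore choose a smooth, positive, nondecreasing $a_0$ on $\R$ with $a_0(X(t)-1)\ge y(t)$ for $0<t\le T$.

Let $a\ge0$ be the solution of the first equation in \eqref{ab} with initial value $a_0$. Fix $t\le T$ and $x\ge X(t)$. The function $y(t+s)\cos\frac\pi2(x'-x)$ of $(x',s)$ is a subsolution in $(x-1,x+1)\times(0,t)$, and it lies below $a$ on the parabolic boundary. Hence $a(x,t)\ge y(2t)$, and
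\begin{equation}\label{big}
\lambda(a(x,t))\,\ve(t)\ge1\qquad\text{for }x\ge X(t).
\end{equation}

\Step3{A front coming from infinity} Let $\psi(\xi)=0$ for $\xi\le0$, $\psi(\xi)=c\,e^{\xi/2}\sin(\xi/2)$ on $[0,3\pi/2]$, and $\psi(\xi)=1$ for $\xi\ge3\pi/2$, where $c$ makes $\psi$ continuous. Then $\psi$ is nondecreasing and $\psi'-\psi''\le\psi/2$ in the sense of distributions. Put
$$\underline b(x,t)=\ve(t)\psi(\xi),\qquad\xi=\frac{x-X(t)}{\sqrt{\ve(t)}} .$$
By \eqref{big},
$$\prt_t\underline b-\prt_x^2\underline b+\underline b^{\,p}=\ve'\psi-\tfrac12\ve'\xi\psi'+\psi'-\psi''+\ve^p\psi^p\le\psi\le H(a,\underline b).$$
Thus $\underline b$ is a subsolution of the second equation in \eqref{ab}. The function $t$ is a supersolution, and $\underline b\le t$. The map
$$b\mapsto\int_0^te^{(t-s)(\prt_x^2-p)}\big(H(a,b)+pb-b^p\big)\,ds$$
is order preserving on $\{\underline b\le b\le t\}$ and sends this set into itself. Its iterates starting from $\underline b$ increase to a solution $b\ge\underline b$ with zero initial value. This solution is classical by the linear estimates. So $(a,b)$ and $(a,0)$ are distinct solutions of \eqref{ab} with initial value $(a_0,0)$. \qed

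\section{Non-uniqueness for a scalar equation}

For a fixed smooth $u_0\ge0$ and a Lipschitz function $h$ with $0\le h\le1$, let $u[h]$ be the solution of \eqref{sc} given by Theorem \ref{T4}. It is the limit of bounded solutions, to which the comparison principle applies. Hence $u[h]$ is nonincreasing in $h$, and
\begin{equation}\label{cmp}
\begin{gathered}
0\le u[0]\le((p-1)t)^{-1/(p-1)},\qquad u[0]-t\le u[h]\le u[0],\\
|u[h]-u[\tilde h]|\le te^{t\operatorname{Lip}h}\|h-\tilde h\|_\infty .
\end{gathered}
\end{equation}
We shall construct a solution with a sequence of space-time minima, at points tending to infinity and at times tending to zero. Just below each minimal value the absorption increases abruptly. A slightly smaller solution crosses this threshold, and the resulting loss makes it cross the next one.

\medskip
\noindent\textit{Proof of Theorem \ref{T6}. Step 1. The initial value.} Let $z$ solve \eqref{br} with
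$$z(x,0)=z_0(x)=\chi(x)\big(1+\tfrac{1-\ve}2x^2+px^4\big),$$
where $\chi\ge0$ is a smooth even cut-off supported in $(-1,1)$ and equal to $1$ near $0$. Near the origin, $z$ is smooth up to $t=0$, uniformly in $\ve\in[0,1]$. At the origin, $z_t=-\ve$, $z_{xx}=1-\ve$ and $z_{tt}\ge23p$. Since $z$ is even in $x$, for small $\ve>0$ it has a strict local minimum at a point $(0,t_*)$ with $t_*>0$. We fix such an $\ve$ and a closed rectangle $D\subset(-1,1)\times(0,1)$ with $\min_{\prt D}z>\min_Dz>0$.

For $\Theta>4$ put $\lambda_k=\Theta^k$ and
$$u_0(x)=\sum_{k\ge1}\lambda_k^{2/(p-1)}z_0(\lambda_k(x-k)),\qquad D_k=\{(x,t):(\lambda_k(x-k),\lambda_k^2t)\in D\}.$$
The function $\lambda_k^{-2/(p-1)}u[0](k+x/\lambda_k,t/\lambda_k^2)$ solves \eqref{br} and has initial value $z_0$ for $|x|<\Theta/2$. By Theorem \ref{T2} with $\alpha=\beta=\gamma=0$, it tends to $z$ on $D$ as $\Theta\to\infty$, uniformly in $k$. Let $m_k$ and $M_k$ be the minimum and the maximum of $u[0]$ on $D_k$. We fix $\Theta$ so large that
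\begin{equation}\label{gap}
m_1>2,\qquad m_{k+1}>M_k+2,\qquad\min_{\prt D_k}u[0]>m_k+1,
\end{equation}
and that all times in $D_{k+1}$ are smaller than all times in $D_k$. The compact set $E_k=D_k\cap\{u[0]\le m_k+1\}$ lies in the interior of $D_k$.

\Step2{The thresholds} Let $\sigma$ be smooth and nonincreasing, with $\sigma=1$ on $(-\infty,-1]$ and $\sigma=0$ on $[0,\infty)$. Given numbers $\eta_k\in(0,1]$, to be fixed in Step 3, put
$$h_n(s)=\sum_{k=1}^n2^{-k}\sigma\Big(\frac{s-a_k}{\eta_k}\Big),\qquad a_k\in[m_k-1,m_k].$$
By \eqref{cmp}, the map $(a_k)_{k\le n}\mapsto(\min_{D_k}u[h_n])_{k\le n}$ is continuous and sends $\prod_{k\le n}[m_k-1,m_k]$ into itself. By Brouwer's theorem we can choose the $a_k$, depending on $n$, so that $u_n:=u[h_n]$ satisfies
$$a_k=\min_{D_k}u_n=u_n(x_k,t_k),\qquad1\le k\le n .$$
By \eqref{cmp}, the minimum point $(x_k,t_k)$ belongs to $E_k$. By \eqref{gap}, $h_n(u_n)$ is constant on $D_k$, and $1\le u_n\le M_k$ there. The interior estimates and Taylor's formula give
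\begin{equation}\label{tay}
u_n(x,t)-a_k\le C_k\big(|x-x_k|^2+|t-t_k|^2\big)\quad\text{in }D_k,
\end{equation}
where $C_k$ is independent of $n$ and of all the $\eta_j$.

\Step3{The widths} By \eqref{cmp}, there is $\vartheta=\vartheta(p)$ such that $p|u[h]|^{p-1}\le\vartheta/t$ for $t\le1$. Define
$$\mathcal GS(\cdot,t)=\int_0^t(s/t)^\vartheta e^{(t-s)\prt_x^2}S(\cdot,s)\,ds$$
and
$$P_k=\big\{(x,t):0\le t-t_k\le\rho_k^2,\ |x-x_k|\le\rho_k\sqrt{t-t_k}\big\}.$$
We take $\rho_k\le1$ so small that $P_k\subset D_k$ and $\rho_k^2\le t_k$ for every position of the vertex $(x_k,t_k)$ in $E_k$. Restricting the integral to $\frac14(t-t_k)<s-t_k<\frac12(t-t_k)$, we see that
$$\mathcal G1_{P_k}(x,t)\ge c\rho_k(t-t_k)\quad\text{in }P_k,\qquad c=c(p)>0 .$$
The right-hand side of \eqref{tay} is at most $2C_k\rho_k^2(t-t_k)$ in $P_k$. We require in addition that $2C_k\rho_k\le2^{-k}c$, and obtain
\begin{equation}\label{self}
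u_n-a_k\le2^{-k}\mathcal G1_{P_k}\quad\text{in }P_k,\qquad k\le n .
\end{equation}
The numbers $\rho_k$ depend neither on $n$ nor on the $\eta_j$. Since $D_{k+1}$ precedes $D_k$ in time, we can now fix $\eta_k\in(0,1]$, independently of $n$, such that
\begin{equation}\label{sig}
2^{-k-1}\mathcal G1_{P_{k+1}}\ge2\eta_k\quad\text{in }D_k
\end{equation}
for every position of the vertex of $P_{k+1}$ in $E_{k+1}$.

\Step4{The induction} Let $v_n=u[h_n+2^{-n}]$ and $w=u_n-v_n$. Then $0\le w\le t$ and, for $t\le1$,
$$\prt_tw-\prt_x^2w+\frac\vartheta t\,w\ge S:=2^{-n}+h_n(v_n)-h_n(u_n).$$
Hence $w\ge\mathcal GS$. Each term of $h_n$ is nonincreasing, so each gives a nonnegative contribution to $S$. We claim that
\begin{equation}\label{ind}
S\ge2^{-k}\quad\text{in }P_k,\qquad k=n+1,n,\dots,1,
\end{equation}
where the vertex of $P_{n+1}$ is any point of $E_{n+1}$. This is clear for $k=n+1$.

Assume \eqref{ind} for $k+1$. Since $u_n\ge a_k$ in $P_k$, we have $S\ge2^{-k}$ at each point of $P_k$ where $v_n<a_k-\eta_k$. Suppose that $v_n\ge a_k-\eta_k$ somewhere in $P_k$, and let $(x,t)$ be such a point with the smallest $t$. Then $S\ge2^{-k-1}1_{P_{k+1}}+2^{-k}1_{P_k}$ before time $t$. By \eqref{self} and \eqref{sig},
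$$w(x,t)\ge2\eta_k+u_n(x,t)-a_k .$$
This means that $v_n(x,t)\le a_k-2\eta_k$, a contradiction. So \eqref{ind} holds. By \eqref{sig} with $k=1$,
\begin{equation}\label{sep}
u_n-v_n\ge2\eta_1\quad\text{in }D_1,\qquad\text{for all }n .
\end{equation}

\Step5{Passage to the limit} Along a diagonal subsequence, each $a_k$ converges to some $a_k^*$. Both $h_n$ and $h_n+2^{-n}$ then converge uniformly to
$$h(s)=\sum_{k\ge1}2^{-k}\sigma\Big(\frac{s-a_k^*}{\eta_k}\Big).$$
We have $0\le h\le1$, and $h$ is smooth because only finitely many terms are nonconstant on a bounded interval. By \eqref{cmp} and the interior estimates, a further subsequence of $(u_n,v_n)$ converges locally uniformly in $\R\times[0,\infty)$. The limits $u$ and $v$ are classical solutions of \eqref{sc} with initial value $u_0$, and $u\ne v$ by \eqref{sep}. \qed

\noindent\textit{Remark.} We do not know whether two classical solutions of \eqref{cgl} with the same initial value can differ when the Liouville property fails. By Theorem \ref{T3}, both would have to violate every bound $|u|^{p-1}\le Ct^{-\theta}$ with $\theta<2$.

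\begin{thebibliography}{99}
\bibitem{Ar} D. G. Aronson, \textit{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.
\bibitem{Be} F. Bernis, \textit{Elliptic and parabolic semilinear problems without conditions at infinity}, Arch. Rational Mech. Anal. 106 (1989), 217--241.
\bibitem{Br} H. Brezis, \textit{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.
\bibitem{BK} H. Brezis, T. Kato, \textit{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{Co} P. Collet, \textit{Thermodynamic limit of the Ginzburg--Landau equations}, Nonlinearity 7 (1994), 1175--1190.
\bibitem{DGL} C. R. Doering, J. D. Gibbon, C. D. Levermore, \textit{Weak and strong solutions of the complex Ginzburg--Landau equation}, Physica D 71 (1994), 285--318.
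\bibitem{GV1} J. Ginibre, G. Velo, \textit{The Cauchy problem in local spaces for the complex Ginzburg--Landau equation. I. Compactness methods}, Physica D 95 (1996), 191--228.
\bibitem{GV2} J. Ginibre, G. Velo, \textit{The Cauchy problem in local spaces for the complex Ginzburg--Landau equation. II. Contraction methods}, Comm. Math. Phys. 187 (1997), 45--79.
\bibitem{Gr} A. Grigor'yan, \textit{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.
\bibitem{Ke} J. B. Keller, \textit{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.
\bibitem{Ko} B. Kotschwar, \textit{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014), 149--176.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \textit{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
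\bibitem{Le} M.-C. Lee, \textit{Uniqueness of Ricci flow with scaling invariant estimates}, preprint, 2025.
\bibitem{Mi} A. Mielke, \textit{The complex Ginzburg--Landau equation on large and unbounded domains: sharper bounds and attractors}, Nonlinearity 10 (1997), 199--222.
\bibitem{OR} O. A. Oleinik, E. V. Radkevich, \textit{The method of introducing a parameter in the study of evolutionary equations}, Russian Math. Surveys 33:5 (1978), 7--84.
\bibitem{Os} R. Osserman, \textit{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.
\bibitem{Pi} R. G. Pinsky, \textit{Positive solutions of reaction diffusion equations with super-linear absorption: universal bounds, uniqueness for the Cauchy problem, boundedness of stationary solutions}, J. Differential Equations 220 (2006), 407--433.
\bibitem{PS} P. Plech\'a\v c, V. \v Sver\'ak, \textit{On self-similar singular solutions of the complex Ginzburg--Landau equation}, Comm. Pure Appl. Math. 54 (2001), 1215--1242.
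\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \textit{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. 56 (2007), 879--908.
\bibitem{SV} A. Shishkov, L. V\'eron, \textit{The balance between diffusion and absorption in semilinear parabolic equations}, Rend. Lincei Mat. Appl. 18 (2007), 59--96.
\end{thebibliography}
\end{document}
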